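\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\eps}{\varepsilon}
\newcommand{\proj}{\mathrm{proj}}
\newcommand{\dimH}{\dim_{\mathrm H}}
\DeclareMathOperator*{\essinf}{ess\,inf}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{assumptionA}{Assumption A}
\newtheorem*{assumptionB}{Assumption B}
\newtheorem*{assumptionC}{Assumption C}

\begin{document}

\title[Triangular self-affine sets and close pairs]{On the dimension of triangular self-affine sets: a proof by counting close pairs}
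\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 28A80, Secondary 28A78}
\keywords{Self-affine sets and measures, Hausdorff dimension, transversality.}

\begin{abstract}
We give short proofs of the three theorems of B\'ar\'any, Rams and Simon on diagonally homogeneous triangular self-affine systems in the plane. Their two theorems on transversal systems follow from a single elementary estimate, which needs only that the horizontal projection of the natural measure has dimension one.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The theme of the paper}
Let $N\ge2$ and let $b,c\in(0,1)$ be distinct. This note concerns the iterated function system (IFS)
\begin{equation}\label{eq:ifs}
\mathcal S:=\left\{S_i(x,y):=T_i\begin{pmatrix}x\\y\end{pmatrix}+\begin{pmatrix}u_i\\v_i\end{pmatrix}\right\}_{i=1}^N,
\qquad
T_i:=\begin{pmatrix}c&0\\d_i&b\end{pmatrix}.
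\end{equation}
B\'ar\'any, Rams and Simon \cite{BRS} found three sets of conditions, Assumptions A, B and C, under which the attractor and the natural measure of $\mathcal S$ have the expected dimension in spite of overlaps. We reprove all three results by estimating the probability that two independent typical points are close to each other.

The main case, $b<c$, is the subject of Section~\ref{sec:x}. Assumptions A and B are treated there together, and the only outside inputs are Birkhoff's theorem and the energy criterion for Hausdorff dimension. The idea is to allow the unknown dimension $D$ of the measure to appear on both sides of the estimate. This leads to
\[
b^D\le\max\left\{\frac{b}{Nc},\ c^D\Big(\frac bc\Big)^2\right\}.
\]
The first term gives the expected lower bound for $D$, and the second one forces $D=2$. The case $c<b$ is the subject of Section~\ref{sec:y}.

\subsection{History}
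Falconer \cite{F88} defined the affinity dimension and showed that it bounds the Hausdorff dimension of a self-affine set from above. For the systems \eqref{eq:ifs}, the reverse inequality is proved in \cite{BRS} by three different methods. Under Assumption A the authors compare conditional measures on vertical lines with their symbolic counterparts, using the work of Feng and Hu \cite{FH}. Under Assumption B they estimate the correlation dimension, after counting intersecting cylinders by an induction over about $\log n$ scales. Under Assumption C they apply the Ledrappier--Young formula of B\'ar\'any and K\"aenm\"aki \cite{BK} to $\mathcal S$ and to a lift of $\mathcal S$ to $\R^3$.

Later work has gone further, with heavier tools. Kolossv\'ary and Simon \cite{KS} carried transversality over to triangular carpets of Gatzouras--Lalley type. B\'ar\'any, Hochman and Rapaport \cite{BHR} treated triangular systems under the strong open set condition. Hochman and Rapaport \cite[Theorem 1.7]{HR} allow overlaps. They assume that the horizontal projection has maximal dimension, and in place of transversality they require exponential separation and two non-degeneracy conditions. Their proof rests on the Ledrappier--Young formula and on an inverse theorem for entropy. None of the results listed so far is used below.

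Several ideas are borrowed, however. From \cite{BRS} come the use of good sequences, the sorting of pairs by their common prefix, and the observation that transversality links the scales $b^n$ and $c^n$. The principle that two transversal families of one-dimensional pieces force dimension two appears in \cite{HR}. The skew product in Section~\ref{sec:y} is that of Falconer and Kempton \cite{FK}, and the way projection theorems are applied there follows \cite{B} and \cite{BRS}. The two lemmas in the Appendix are standard. The simplification comes from two points. One inequality for $D$ replaces both the conditional measures and the induction over scales, and Lemma~\ref{lem:temp} replaces all the $L^q$ estimates.

\subsection{Notation}
As in \cite{BRS}, the square $Q:=[0,1]^2$ is assumed to satisfy $S_i(Q)\subset Q$ for every $i$. Let $\Sigma:=\{1,\dots,N\}^{\N}$, with left shift $\sigma$ and uniform Bernoulli measure $\mu$. For $\omega\in\Sigma_n:=\{1,\dots,N\}^n$ we write $[\omega]\subset\Sigma$ for the cylinder, and
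\[
S_\omega:=S_{\omega_1}\circ\dots\circ S_{\omega_n},\qquad Q_\omega:=S_\omega(Q).
\]
The longest common prefix of $\omega$ and $\tau$ is $\omega\wedge\tau$. The horizontal part of $\mathcal S$ is the IFS $\mathcal H:=\{h_i(x):=cx+u_i\}_{i=1}^N$. Put
\[
\Pi(\ii):=\lim_{n\to\infty}S_{\ii|_n}(0),\qquad \Pi_x:=\proj_x\circ\Pi,\qquad
\Lambda:=\Pi(\Sigma),\qquad \nu:=\Pi_*\mu,\qquad\nu_x:=(\Pi_x)_*\mu,
\]
where $\proj_x(x,y):=x$. Then for every $n$,
\begin{equation}\label{eq:self}
\nu=N^{-n}\sum_{\omega\in\Sigma_n}(S_\omega)_*\nu,\qquad
\nu_x=N^{-n}\sum_{\omega\in\Sigma_n}(h_\omega)_*\nu_x .
\end{equation}

For a Borel probability measure $m$ on $\R^d$ we put $\dimH m:=\inf\{\dimH E:m(E)>0\}$. This equals the essential infimum of the lower local dimension of $m$. So if $0<t<\dimH m$, then
\begin{equation}\label{eq:max}
M_t\,m(w):=\sup_{r>0}\frac{m(B(w,r))}{r^t}\in(0,\infty)\qquad\text{for $m$-a.e. }w.
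\end{equation}
Balls are closed. Throughout, $D:=\dimH\nu$. Note that $\dimH\nu_x\le D\le\dimH\Lambda$.

We write $X\lesssim Y$ if $X\le CY$, where $C$ may depend on $\mathcal S$ and on parameters fixed beforehand, but not on the integers $n,k$ or on the words and sequences involved.

\subsection{The upper bound}
For $\omega\in\Sigma_n$, the linear part $T_\omega$ of $S_\omega$ has diagonal entries $c^n$ and $b^n$, and lower left entry $\sum_{k=1}^nd_{\omega_k}b^{k-1}c^{n-k}$. Since $b\ne c$, there is a $C_0\ge1$ such that
\begin{equation}\label{eq:norm}
\|T_\omega\|\le C_0\max\{b,c\}^n,\qquad
\|T_\omega^{-1}\|=\frac{\|T_\omega\|}{(bc)^n}\le C_0\min\{b,c\}^{-n}.
\end{equation}
Thus $Q_\omega$ fits into a rectangle with sides comparable to $b^n$ and $c^n$. Covering these $N^n$ rectangles by squares of side $b^n$ or $c^n$ gives the usual bounds
\begin{align}
\dimH\Lambda&\le\min\left\{2,\ 1+\frac{\log(Nc)}{-\log b}\right\}&&\text{if }b<c,\label{eq:upx}\\
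\dimH\Lambda&\le\min\left\{\frac{\log N}{-\log b},\ 1+\frac{\log(Nb)}{-\log c}\right\}&&\text{if }c<b.\label{eq:upy}
\end{align}
Our task is therefore to bound $D$ from below.

\subsection{The transversality condition}
The following definition is that of \cite{BRS}.

\begin{definition}\label{def:trans}
The IFS $\mathcal S$ satisfies the transversality condition if there is a constant $C_1\ge1$ such that, for all $n$ and all $\omega,\tau\in\Sigma_n$ with $\omega_1\ne\tau_1$, the (possibly empty) interval $\proj_x(Q_\omega\cap Q_\tau)$ has length at most $C_1b^n$.
\end{definition}

Applying the map that corresponds to the common prefix, we deduce that for arbitrary $\omega,\tau\in\Sigma_n$,
\begin{equation}\label{eq:trans}
|\proj_x(Q_\omega\cap Q_\tau)|\le C_1c^kb^{n-k},\qquad\text{where }k:=|\omega\wedge\tau|.
\end{equation}
This includes the trivial case $k=n$.

\section{Theorems of Hochman and of Kaufman and Falconer}

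The two results quoted here play no role in Section~\ref{sec:x}. They are needed for the case $c<b$, where \cite{BRS} relies on them as well, and for the example.

An IFS $\{\psi_i(x)=ax+t_i\}_{i=1}^N$ on $\R$, with $0<a<1$, is \emph{exponentially separated} if there is an $\eps>0$ such that, for infinitely many $n$, we have $|\psi_\omega(0)-\psi_\tau(0)|>\eps^n$ for all distinct $\omega,\tau\in\Sigma_n$.

\begin{theorem}[Hochman {\cite[Theorem 1.1]{H}}]\label{thm:hochman}
If $\{ax+t_i\}_{i=1}^N$ is exponentially separated, then its self-similar measure with equal weights has dimension $\min\{1,\log N/(-\log a)\}$.
\end{theorem}

For $z\in\R$ let $P_z(x,y):=y-zx$ be the projection along the direction $(1,z)$.

\begin{theorem}[Kaufman \cite{K}, Falconer \cite{F82}; see {\cite[Proposition 6.1]{PS}}]\label{thm:proj}
Let $m$ be a compactly supported Borel probability measure on $\R^2$, and let $0<t<\min\{1,\dimH m\}$. Then
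\[
\dimH\{z:\dimH(P_z)_*m<t\}\le\max\big\{0,\ \min\{t,\ 1+t-\dimH m\}\big\}.
\]
\end{theorem}

These bounds are usually stated for measures of finite $s$-energy, with $s$ in place of $\dimH m$. The form above follows because, for every $s<\dimH m$, \eqref{eq:max} shows that $m$ is an increasing limit of restrictions of finite $s$-energy.

\section{Direction-$x$ dominates}\label{sec:x}

We begin with the two sets of hypotheses considered in \cite{BRS}.

\begin{assumptionA}
The inequalities $b<1/N<c$ hold, $\nu_x$ has a density in $L^q$ for some $q>1$, and $\mathcal S$ satisfies the transversality condition.
\end{assumptionA}

\begin{assumptionB}
The inequalities $1/N<c$ and $b<c$ hold, $\nu_x$ has a density in $L^q$ for every $q>1$, and $\mathcal S$ satisfies the transversality condition.
\end{assumptionB}

We prove a statement that covers both.

\begin{theorem}\label{thm:x}
Suppose that $b<c$, that $\dimH\nu_x=1$ and that $\mathcal S$ satisfies the transversality condition. Then
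\begin{equation}\label{eq:x}
\dimH\Lambda=\dimH\nu=\min\left\{2,\ 1+\frac{\log(Nc)}{-\log b}\right\}.
\end{equation}
\end{theorem}

An absolutely continuous measure on $\R$ has dimension one, and $b<1/N$ implies $\log(Nc)<-\log b$. Hence we recover Theorems 4.1 and 4.2 of \cite{BRS}.

\begin{corollary}
Formula \eqref{eq:x} holds under Assumption A and under Assumption B. Under Assumption A its right-hand side equals $1+\log(Nc)/(-\log b)$.
\end{corollary}

\subsection{The proof of Theorem \ref{thm:x} modulo two propositions}
The hypotheses of Theorem~\ref{thm:x} are in force for the rest of this section. In particular $D\ge1$ and $\Lambda$ is infinite. Let $A$ be the affine hull of $\Lambda$, which is a line or the whole plane. Since $S_i(\Lambda)\subset\Lambda$ and $S_i$ is invertible, we have $S_i(A)=A$. Put
\[
\rho(\ii):=\operatorname{dist}(\Pi(\ii),A\setminus Q).
\]
Fix $0<\alpha<D$, $0<\beta<1$ and $\eps>0$.

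\begin{definition}
For $K\in\N$, let $G_K$ be the set of those $\ii\in\Sigma$ which satisfy, for all $k\ge0$ and $r>0$,
\begin{align}
\nu\big(B(\Pi(\sigma^k\ii),r)\big)&\le Ke^{\eps k}r^\alpha,\tag{G1}\label{G1}\\
\nu_x\big(B(\Pi_x(\sigma^k\ii),r)\big)&\le Ke^{\eps k}r^\beta,\tag{G2}\label{G2}\\
\rho(\sigma^k\ii)&\ge K^{-1}e^{-\eps k}.\tag{G3}\label{G3}
\end{align}
A sequence is called good if it belongs to some $G_K$.
\end{definition}

Condition \eqref{G3} is there because Definition~\ref{def:trans} speaks only of the parallelograms themselves, and not of their neighbourhoods.

\begin{proposition}\label{prop:good}
$\mu$-almost every sequence is good.
\end{proposition}

\begin{proposition}\label{prop:pairs}
Let $p:=(b/c)^\beta\max\{N^{-1},\,c^\alpha(b/c)^\beta\}$. For each fixed $K$ and all large $n$,
\[
(\mu\times\mu)\big\{(\ii,\jj)\in G_K\times G_K:\ |\Pi(\ii)-\Pi(\jj)|\le(be^{-2\eps})^n\big\}\lesssim(e^{4\eps}p)^n .
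\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:x}]
The two propositions and the energy criterion (Lemma~\ref{lem:energy}) give $D\ge\log(e^{4\eps}p)/\log(be^{-2\eps})$. Letting $\eps\to0$ we get $b^D\le p$. Now let $\alpha\to D$ and $\beta\to1$. We obtain
\[
b^D\le\frac b{Nc}\qquad\text{or}\qquad b^D\le c^D\Big(\frac bc\Big)^2 .
\]
The first inequality says that $D\ge1+\log(Nc)/(-\log b)$. The second says that $(b/c)^D\le(b/c)^2$, that is, $D\ge2$. In view of \eqref{eq:upx}, the theorem follows.
\end{proof}

\subsection{The measure of the close pairs}

\begin{proof}[Proof of Proposition \ref{prop:pairs}]
Write $L:=Ke^{\eps n}$, and take $n$ so large that $C_0e^{-2\eps n}<1/L$. Let $E$ be the set of pairs in the statement, and put $E_{\omega,\tau}:=E\cap([\omega]\times[\tau])$ for $\omega,\tau\in\Sigma_n$. We first note that
\begin{equation}\label{eq:inside}
(\ii,\jj)\in E_{\omega,\tau}\quad\Longrightarrow\quad\Pi(\ii)\in Q_\omega\cap Q_\tau .
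\end{equation}
Indeed, the point $S_\tau^{-1}(\Pi(\ii))$ lies in $A$. By \eqref{eq:norm} its distance from $\Pi(\sigma^n\jj)$ is at most $C_0e^{-2\eps n}<1/L$. So it lies in $Q$, by \eqref{G3}.

\smallskip
\emph{The contribution of one pair of words.} For $\tau\in\Sigma_n$ and an interval $I$,
\begin{equation}\label{eq:interval}
\mu\{\jj\in G_K\cap[\tau]:\Pi_x(\jj)\in I\}\le N^{-n}L\,(|I|/c^n)^\beta .
\end{equation}
To see this, observe that every $\jj$ in this set satisfies $\Pi_x(\sigma^n\jj)\in h_\tau^{-1}(I)$, an interval of length $|I|/c^n$. If there is one such $\jj$, then \eqref{G2} for this $\jj$ gives $\nu_x(h_\tau^{-1}(I))\le L(|I|/c^n)^\beta$, and \eqref{eq:interval} follows.

Let $k:=|\omega\wedge\tau|$ and $(\ii,\jj)\in E_{\omega,\tau}$. By \eqref{eq:inside} and \eqref{eq:trans}, $\Pi_x(\ii)$ lies in an interval of length at most $C_1c^kb^{n-k}$ which depends only on $\omega$ and $\tau$. Once $\ii$ is chosen, $\Pi_x(\jj)$ lies in an interval of length $2b^n$. Fubini's theorem and two applications of \eqref{eq:interval} give
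\begin{equation}\label{eq:one}
(\mu\times\mu)(E_{\omega,\tau})\lesssim L^2N^{-2n}\,(b/c)^{(n-k)\beta}\,(b/c)^{n\beta}.
\end{equation}

\smallskip
\emph{The number of pairs of words.} Fix $\omega\in\Sigma_n$ and $0\le k\le n$. We claim that
\begin{equation}\label{eq:count}
\#\{\tau\in\Sigma_n:\ |\omega\wedge\tau|=k,\ E_{\omega,\tau}\ne\emptyset\}\lesssim L\,N^{n-k}c^{(n-k)\alpha}.
\end{equation}
We may assume that there is an $\ii\in G_K\cap[\omega]$, and we fix one. Let $\tau$ be counted in \eqref{eq:count}, and let $\omega',\tau'$ be obtained from $\omega,\tau$ by deleting the first $k$ letters. By \eqref{eq:inside}, $Q_{\tau'}$ meets $Q_{\omega'}$, which contains $\Pi(\sigma^k\ii)$. So by \eqref{eq:norm},
\[
Q_{\tau'}\subset B\big(\Pi(\sigma^k\ii),\,3C_0c^{n-k}\big).
\]
By \eqref{eq:self}, each such $\tau'$ contributes $N^{-(n-k)}$ to the $\nu$-measure of this ball. By \eqref{G1}, that measure is $\lesssim Lc^{(n-k)\alpha}$. This proves \eqref{eq:count}.

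\smallskip
Multiplying \eqref{eq:one} by \eqref{eq:count}, and summing over $k$ and over the $N^n$ words $\omega$, we get
\[
(\mu\times\mu)(E)\lesssim L^3(b/c)^{n\beta}\sum_{k=0}^nN^{-k}\big(c^\alpha(b/c)^\beta\big)^{n-k}
\le(n+1)L^3p^n\lesssim(e^{4\eps}p)^n.\qedhere
\]
\end{proof}

\subsection{Good sequences have full measure}

\begin{proof}[Proof of Proposition \ref{prop:good}]
It is enough to show that $\frac1k\log F(\sigma^k\ii)\to0$ almost surely when $F$ is any of the three functions
\[
F_1(\ii):=M_\alpha\nu(\Pi(\ii)),\qquad F_2(\ii):=M_\beta\nu_x(\Pi_x(\ii)),\qquad F_3:=\rho .
\]
By Lemma~\ref{lem:temp}, we need only check that $0<F<\infty$ almost everywhere and that $F\circ\sigma\lesssim F$.

The functions $F_1$ and $F_2$ are positive and finite almost everywhere by \eqref{eq:max}. The map $S_{i_1}$ sends $B(\Pi(\sigma\ii),r)$ into $B(\Pi(\ii),C_0r)$, so \eqref{eq:self} gives
\[
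\nu\big(B(\Pi(\sigma\ii),r)\big)\le N\nu\big(B(\Pi(\ii),C_0r)\big).
\]
Hence $F_1\circ\sigma\le NC_0^\alpha F_1$. In the same way, $F_2\circ\sigma\le NF_2$.

The map $S_{i_1}^{-1}$ is Lipschitz, sends $\Pi(\ii)$ to $\Pi(\sigma\ii)$, and sends $A\setminus Q$ into itself. Hence $\rho\circ\sigma\lesssim\rho$. Next, $\rho$ does not vanish identically. If $A$ is a line, this is because the infinite set $\Lambda$ contains a point other than the endpoints of the segment $A\cap Q$. If $A=\R^2$ and $\rho\equiv0$, then $\Lambda\subset\partial Q$. In that case a small piece $S_\omega(\Lambda)$ containing a non-corner point lies in one side of $Q$, so $\Lambda$ lies in a line, a contradiction.

Being continuous, $\rho$ is therefore positive on some cylinder. Almost every orbit visits this cylinder, and $\rho(\sigma^k\ii)>0$ implies $\rho(\ii)>0$. So $\rho>0$ almost everywhere.
\end{proof}

\section{Direction-$y$ dominates}\label{sec:y}

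Now let $c<b$. The backward Furstenberg IFS of \cite{BRS} is
\[
\mathcal B:=\left\{g_i(z):=\frac{cz-d_i}b\right\}_{i=1}^N .
\]
Let $\eta$ be its self-similar measure with equal weights. A direct computation shows that
\begin{equation}\label{eq:equiv}
P_z\big(S_i(w)-S_i(w')\big)=b\,P_{g_i(z)}(w-w')\qquad\text{for all }w,w'\in\R^2 .
\end{equation}

\begin{assumptionC}
The inequalities $c<1/N$ and $c<b$ hold, both $\mathcal B$ and $\mathcal H$ are exponentially separated, and
\begin{equation}\label{eq:C5}
\frac{\log N}{\log(b/c)}\ge\min\left\{1,\ \frac{\log N}{-\log b},\ 2\Big(1-\frac{\log N}{-\log c}\Big)\right\}.
\end{equation}
\end{assumptionC}

The following is Theorem 5.1 of \cite{BRS}.

\begin{theorem}\label{thm:y}
Under Assumption C,
\[
\dimH\Lambda=\dimH\nu=\min\left\{\frac{\log N}{-\log b},\ 1+\frac{\log(Nb)}{-\log c}\right\}.
\]
\end{theorem}

In place of the Ledrappier--Young formula and the lift to $\R^3$, we use one inequality, which we again prove by counting close pairs. Put
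\[
\lambda:=1-\frac{\log b}{\log c}\in(0,1),\qquad
\delta:=\essinf_{z}\ \dimH(P_z)_*\nu,
\]
where the essential infimum is taken with respect to $\eta$.

\begin{proposition}\label{prop:y}
If $c<b$ and $\dimH\nu_x>0$, then $D\ge\dimH\nu_x+\lambda\delta$.
\end{proposition}

\begin{proof}
This is clear if $\delta=0$. Otherwise fix $0<\beta<\dimH\nu_x$, $0<t<\delta$ and $\eps>0$. The map $\Theta(\ii,z):=(\sigma\ii,g_{i_1}(z))$ preserves $\mu\times\eta$. By \eqref{eq:max}, the function
\[
F(\ii,z):=\sup_{r>0}\,r^{-t}\,\nu\{w:|P_z(w-\Pi(\ii))|\le r\}
\]
is positive and finite almost everywhere. By \eqref{eq:equiv}, $S_{i_1}$ maps the strip of parameter $r$ for $\Theta(\ii,z)$ onto the strip of parameter $br$ for $(\ii,z)$. Hence $F\circ\Theta\le NF$ by \eqref{eq:self}. By Lemma~\ref{lem:temp} and Fubini's theorem, we can fix a $z$ for which the union of the sets
\[
G'_K:=\big\{\jj:\ M_\beta\nu_x(\Pi_x(\jj))\le K,\quad F(\Theta^n(\jj,z))\le Ke^{\eps n}\text{ for all }n\ge0\big\}
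\]
has full $\mu$-measure.

Fix $K$, let $\ii\in G'_K$, and put $W:=\{\jj\in G'_K:|\Pi(\jj)-\Pi(\ii)|\le c^n\}$. If $\tau\in\Sigma_n$ and $[\tau]$ meets $W$, then $h_\tau([0,1])\subset B(\Pi_x(\ii),2c^n)$. By \eqref{eq:self}, the number of such words is $\lesssim N^nc^{n\beta}$.

Take one of them, choose $\jj^0\in W\cap[\tau]$, and write $\Theta^n(\jj^0,z)=(\sigma^n\jj^0,z_\tau)$. Iterating \eqref{eq:equiv}, we see that every $\jj\in W\cap[\tau]$ satisfies
\[
\big|P_{z_\tau}\big(\Pi(\sigma^n\jj)-\Pi(\sigma^n\jj^0)\big)\big|
=b^{-n}\big|P_z\big(\Pi(\jj)-\Pi(\jj^0)\big)\big|\lesssim(c/b)^n .
\]
Since $\jj^0\in G'_K$, it follows that $\mu(W\cap[\tau])\lesssim N^{-n}e^{\eps n}(c/b)^{nt}$. Summing over $\tau$ gives
\[
\mu(W)\lesssim\big(e^\eps c^\beta(c/b)^t\big)^n=\big(e^\eps c^{\beta+\lambda t}\big)^n .
\]
We integrate over $\ii\in G'_K$ and apply Lemma~\ref{lem:energy} to get $D\ge\beta+\lambda t+\eps/\log c$. Now let $\eps\to0$, $\beta\to\dimH\nu_x$ and $t\to\delta$.
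\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:y}]
Let $s:=\log N/(-\log c)<1$. By Theorem~\ref{thm:hochman},
\[
\dimH\nu_x=s\qquad\text{and}\qquad\gamma:=\dimH\eta=\min\{1,s/\lambda\}>0 .
\]
In this notation the upper bound \eqref{eq:upy} is $\min\{s/(1-\lambda),\,s+\lambda\}$, and \eqref{eq:C5} reads
\begin{equation}\label{eq:C5b}
s/\lambda\ge\min\{1,\ s/(1-\lambda),\ 2(1-s)\}.
\end{equation}
Suppose that $D$ is smaller than the upper bound. This means that $D<s+\lambda\min\{1,D\}$, so Proposition~\ref{prop:y} gives $\delta<\min\{1,D\}$. For $\delta<t<\min\{1,D\}$, the set $\{z:\dimH(P_z)_*\nu<t\}$ has positive $\eta$-measure, and hence dimension at least $\gamma$. Applying Theorem~\ref{thm:proj} and letting $t\to\delta$, we find that
\[
\gamma\le\delta<\min\{1,D\}\qquad\text{and}\qquad\gamma\le1+\delta-D<2-D .
\]
In particular $\gamma<1$, so $\gamma=s/\lambda$, and Proposition~\ref{prop:y} gives $D\ge s+\lambda\gamma=2s$. Therefore
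\[
s/\lambda<1,\qquad s/\lambda<D<s/(1-\lambda),\qquad s/\lambda<2-D\le2(1-s),
\]
which contradicts \eqref{eq:C5b}.
\end{proof}

Condition \eqref{eq:C5} served only to rule out $\delta<\min\{1,D\}$. A much deeper projection theorem, which needs no such numerical condition, is proved in the recent preprint of Li, Pan and Zhang \cite{LPZ}. We have not used it.

\section{An example}

Since Theorem~\ref{thm:x} does not ask for a density, it applies to explicit parameters in the first family of examples of \cite{BRS}.

\begin{example}
Let $N=2$, $u_1\ne u_2$ and $d_1\ne d_2$. Let $c\in(1/2,1)$ be rational and $0<b<c/2$. Then
\[
\dimH\Lambda=\dimH\nu=1+\frac{\log(2c)}{-\log b}.
\]
\end{example}

Indeed, let $q$ be the denominator of $c$. A nonzero polynomial with coefficients in $\{-1,0,1\}$ has no rational root in $(0,1)$. Hence $|h_\omega(0)-h_\tau(0)|\ge|u_1-u_2|q^{-n}$ for distinct $\omega,\tau\in\Sigma_n$, and $\dimH\nu_x=1$ by Theorem~\ref{thm:hochman}. The parallelogram $Q_\omega$ has vertical sides of length $b^n$, and its other two sides have slope $c^{-1}\sum_{k=1}^nd_{\omega_k}(b/c)^{k-1}$. As $b/c<1/2$, the slopes for two words with different first letters differ by at least a fixed $\kappa>0$. So the transversality condition holds with $C_1=\max\{1,2/\kappa\}$, and Theorem~\ref{thm:x} applies.

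\section{Appendix}

For completeness we prove the two standard facts used above. The first is familiar from the theory of Lyapunov exponents.

\begin{lemma}\label{lem:temp}
Let $\Theta$ be a measure preserving map of a probability space. Let $F$ be a measurable function such that, almost everywhere, $0<F<\infty$ and $F\circ\Theta\le CF$ for some constant $C$. Then $\frac1n\log F\circ\Theta^n\to0$ almost everywhere.
\end{lemma}

\begin{proof}
The function $\log C+\log F-\log F\circ\Theta$ is non-negative. So its Birkhoff averages, which equal $\log C+\frac1n(\log F-\log F\circ\Theta^n)$, converge almost everywhere in $[0,\infty]$. Thus $\frac1n\log F\circ\Theta^n$ has an almost sure limit. This limit is $0$, because $F\circ\Theta^n$ has the same distribution as $F$, so that the sequence tends to $0$ in probability.
\end{proof}

\begin{lemma}\label{lem:energy}
Let $G_1\subset G_2\subset\cdots$ be Borel subsets of $\Sigma$ whose union has full measure, and let $0<\theta<1$ and $p>0$. Suppose that for each fixed $K$ and all large $n$,
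\[
(\mu\times\mu)\{(\ii,\jj)\in G_K\times G_K:\ |\Pi(\ii)-\Pi(\jj)|\le\theta^n\}\lesssim p^n .
\]
Then $\dimH\nu\ge\log p/\log\theta$.
\end{lemma}

\begin{proof}
We may assume that $p<1$. Let $0<t<\log p/\log\theta$, so that $p<\theta^t$. The measure $\nu_K:=\Pi_*(\mu|_{G_K})$ satisfies
\[
\iint\frac{d\nu_K(w)\,d\nu_K(w')}{|w-w'|^t}\lesssim1+\sum_{n\ge1}\theta^{-nt}p^n<\infty .
\]
A measure of finite $t$-energy vanishes on every Borel set of dimension less than $t$ (see \cite[Chapter 8]{M}). As $\nu_K$ increases to $\nu$, the same is true of $\nu$.
\end{proof}

\end{document}
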